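# The holographic soliton superfluid survives at arbitrarily strong backreaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the low temperature phases of a holographic superfluid on a spatial circle, with full backreaction, in $d+1\ge4$ bulk dimensions. Earlier numerical work suggested that for strong backreaction the hairy soliton is replaced by a hairy black string down to zero temperature. We prove that this does not happen. Suppose that the scalar has non-zero charge and violates the Breitenlohner–Freedman bound in the throat of the extremal black string. Then for every chemical potential there is a smooth soliton whose free energy is strictly below that of all static homogeneous black strings, up to a positive temperature. This soliton carries hair above a single threshold $\mu_*$. In $2+1$ boundary dimensions with $m^2=-2$, the soliton superfluid is therefore present for every value of the backreaction parameter $\alpha$. For $\alpha\ge0.9$ we show that the insulator/superfluid transition is first order and occurs while the insulator is still linearly stable against condensation.

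## 1 Introduction

The AdS/CFT correspondence [1] describes a strongly coupled superfluid by a charged black hole in Anti-de Sitter (AdS) space-time that carries scalar hair [2,3]. If one spatial direction is a circle, the black hole becomes a black string, and it competes with the AdS soliton [4,5], in which the circle closes off smoothly. The soliton describes an insulator. It too develops hair at large chemical potential $\mu$ [6]. There are thus four candidate phases: black strings and solitons, each with or without hair.

The competition between the hairless solutions is known in closed form [7,8]. With hair and backreaction, the phase diagram was constructed numerically by Horowitz and Way [9] in five bulk dimensions and by Brihaye and Hartmann [10] in four. Further numerical studies include [11,12].

Both [9] and [10] concluded that the low temperature phases change when the scalar charge $q$ is small, that is, when the backreaction is strong. Horowitz and Way found that solitons dominate at low temperature for $q\ge1$. They suggested that the system is avoiding the singular zero temperature black hole [13]. For smaller $q$ they argued that this singular solution must dominate in an interval of $\mu$, since no other phase was available. Brihaye and Hartmann reported that for large backreaction the hairy soliton dominates nowhere in the phase diagram.

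In this paper we show that both conclusions fail. We work at vanishing superfluid velocity, where they were drawn. For every $q>0$ and every $\mu$ we construct a smooth soliton that dominates all black strings at low temperature (Theorem 1). We then determine when it has hair, and prove that the hair appears discontinuously for strong backreaction (Theorem 2). A first order transition of this kind was seen numerically near $q=1$ in [9]. We know of no earlier proof of it, or of the existence of hairy solitons at arbitrary backreaction and large $\mu$.

We obtain static solutions by extremising the energy over solutions of the constraints. This principle is classical, see for example [14], and explicit mass functionals for tachyonic scalars in AdS were used in [15]. The idea that closing off a small circle can lower the energy goes back to [16]. Our main new step is an estimate that forces every black string of nearly minimal free energy to contain a region where the circle is much smaller than the local AdS scale.

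Section 2 gives the model and Section 3 the solutions without hair. Section 4 treats the free energy as a functional. Section 5 contains the results, and we conclude in Section 6.

## 2 The Model

For $d\ge3$ we set the AdS radius and $16\pi G_N$ to one and take

$$S=\int d^{d+1}x\sqrt{-g}\Big(R+d(d-1)-\tfrac14F^2-|\nabla\Psi-iqA\Psi|^2-m^2|\Psi|^2\Big).\tag{1}$$

Throughout we assume

$$q>0,\qquad -\frac{d^2}4<m^2<2q^2-\frac{d(d-1)}4 .\tag{2}$$

The lower bound on $m^2$ is the Breitenlohner–Freedman bound. The upper bound is the usual condition for instability of the $AdS_2$ throat of the extremal black string [3,13].

Condition (2) holds **for all** $q>0$ in the model of [10] ($d=3$, $m^2=-2$) and in that of [9] ($d=4$, $m^2=-15/4$). The backreaction parameter of [10] is $\alpha=1/(2q^2)$, and the chemical potential used there is $\hat\mu=q\mu$.

We abbreviate

$$n=d-2,\qquad \nu=\frac d{d-1},\qquad E_0^2=2d(d-1),\qquad \theta=\max\Big(0,-\frac{4m^2}{d^2}\Big)<1 .$$

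### 2.1 The Ansatz

All four phases have the form

$$ds^2=-N^2dt^2+d\xi^2+X^2d\eta^2+Z^2d\vec z^{\,2},\qquad A=\phi\,dt,\qquad\Psi=\psi\in\mathbb R,\tag{3}$$

where $\vec z\in\mathbb R^n$ and $\eta$ has period $2\pi/\kappa$. The functions depend only on $\xi$, and a dot denotes $d/d\xi$. We define

$$a=XZ^n=r^{d-1},\qquad \zeta=\log Z,\qquad u=\log(Z/r),\qquad Q=a\dot\phi/N .$$

Thus $a$ is the transverse area, $u$ the anisotropy and $Q$ the electric flux.

### 2.2 Boundary conditions

At infinity we require $N/r\to1$, $\dot r/r\to1$ and $\phi\to\mu\ge0$. We also require $u,\dot u=O(r^{-d})$ and $\psi,\dot\psi=O(r^{-\Delta})$, where $\Delta$ is the larger root of $\Delta(\Delta-d)=m^2$. The scalar is therefore unsourced.

A *soliton* ends at a smooth tip, where $X=0$ and $\dot X=\kappa$. A *black string* is any solution with $N\dot a\to0$ at its inner end. This includes regular horizons, extremal or not, and the singular zero temperature solutions constructed in [13]. Its entropy density is $s=4\pi a_h$, where $a_h\ge0$ is the limiting area. Solitons have $s=0$.

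The charge density and the holographic energy density are

$$\rho=Q(\infty),\qquad \epsilon=\lim_{a\to\infty}M(a),\qquad M=(d-1)a^\nu-\frac{a^{\nu-2}\dot a^2}{d-1}.\tag{4}$$

As in [9], the free energy density is $\Omega=\omega-Ts$, where $\omega=\epsilon-\mu\rho$.

### 2.3 Equations of motion

The Raychaudhuri equation for radial null geodesics shows that $\dot r/N$ is non-increasing. It tends to 1, so $\dot a>0$. We may therefore use $a$ as the radial coordinate, and a prime will denote $d/da$. Put

$$y=\dot a^2,\qquad \tau=N/\dot a,\qquad G=\tau y=N\dot a,\qquad p=q\phi\psi/G,$$

$$K=n(n+1)\zeta'^2+\psi'^2+p^2,\qquad W=d(d-1)-m^2\psi^2-\frac{Q^2}{2a^2}.$$

A slice of constant $t$ has scalar curvature $(2n\zeta'y-y')/a-n(n+1)y\zeta'^2$. Treating $p$ and $Q$ as independent variables, the action reduces to

$$\int da\,\big[\tau(aW-y'+2n\zeta'y-aKy)-\phi(Q'-2qa\psi p)\big].$$

Variation gives the constraints

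$$y'+(aK-2n\zeta')y=aW,\qquad Q'=2qa\psi p,\tag{5}$$

and the equations

$$\tau'=(aK-2n\zeta')\tau,\qquad \phi'=\tau Q/a,\tag{6}$$

$$Gp=q\phi\psi,\qquad (d-1)(aG\zeta')'=G',\qquad (aG\psi')'=a(m^2\tau\psi-q\phi p).\tag{7}$$

These are all the field equations. The off-diagonal Einstein equations hold identically, and the equation lost by fixing the radial coordinate follows from reparametrisation invariance.

Let $\tilde K$ be $K$ with $\zeta'$ replaced by $u'$. Then $aK-2n\zeta'=a\tilde K+(\nu-2)/a$, and hence

$$\tau=\frac{\Theta\,a^{\nu-2}}{d-1},\qquad \Theta(a)=\exp\Big(-\int_a^\infty a\tilde K\Big),\qquad G'=\frac{\Theta\,a^{\nu-1}W}{d-1}.\tag{8}$$

Integrals without a displayed measure are taken with respect to $a$.

## 3 Solutions without scalar hair

### 3.1 Black string solutions

We only need the extremal Reissner–Nordström solution. It has $X=Z=r$ and

$$N^2=\dot r^2=r^2-\frac{2(d-1)r_h^d}{n\,r^{n}}+\frac{d\,r_h^{2d-2}}{n\,r^{2n}},\qquad \phi=\mu\Big(1-\frac{r_h^n}{r^n}\Big),\qquad r_h=\frac{n\mu}{E_0}.$$

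Its free energy is $\omega_{RN}=-2(d-1)r_h^d/n$.

### 3.2 Solitonic solutions

A soliton with $\psi=0$ has $Q=0$. With $v=Na$, the Einstein equations read $(v\dot F/F)^{\cdot}=d\,v$ for each of $F=N,X,Z$. Summing over the $d$ boundary directions gives $\ddot v=d^2v$. Placing the tip at $\xi=0$, we find $\dot N/N=\dot Z/Z=\tanh(\xi d/2)$. The only solution is thus the AdS soliton,

$$N=Z,\qquad X^2=\dot Z^2=Z^2-r_0^d/Z^{n},\qquad r_0=2\kappa/d,\qquad \omega_C=-r_0^d .$$

It acquires a scalar zero mode at $\mu=\mu_{cr}$, where

$$q^2\mu_{cr}^2=\inf_\psi\frac{\int_{r_0}^\infty Z^{d-1}\big(X^2(\partial_Z\psi)^2+m^2\psi^2\big)dZ}{\int_{r_0}^\infty Z^{d-3}\psi^2\,dZ}\tag{9}$$

and the trial functions vanish for large $Z$. Its free energy equals $\omega_{RN}$ at

$$\mu_{RN}=\frac{E_0r_0}{n}\Big(\frac{n}{2(d-1)}\Big)^{1/d}.\tag{10}$$

Since $\mu_{cr}\propto1/q$, we have $\mu_{RN}<\mu_{cr}$ for small $q$. This is why the black string was expected to dominate between these two values [9]. That argument leaves out hairy solitons which are far from the AdS soliton.

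## 4 Free energy

We extend $\omega$ to fields that obey only the constraints (5).

A *soliton configuration* is a triple $(\zeta,\psi,p)$ on $(0,\infty)$, with $\zeta,\psi$ locally absolutely continuous, $u,\psi\to0$ at infinity, and

$$\int_0^1aK+\int_1^\infty a^{\nu+1}\tilde K<\infty.\tag{11}$$

These triples form an affine Hilbert space. We solve (5) with $Q(0)=0$ and

$$y=Z^{2n}f,\qquad f=e^{-w}\Big(\kappa^2+\int_0^ae^wZ^{-2n}aW\Big),\qquad w=\int_0^aaK.\tag{12}$$

A *horizon configuration* is such a triple on $[a_h,\infty)$, for some $a_h>0$, with $\int a^{\nu+1}\tilde K<\infty$. Here we solve (5) with $y(a_h)=0$ and any value of $Q(a_h)$.

We do not require $y>0$ in either case. We define $\Theta$ and $\tau$ by (8), put $G=\tau y$, and define $\omega$ through (4) with $\dot a^2=y$. The last equation of (8) then holds. The Cauchy–Schwarz inequality gives

$$u^2+\psi^2+(1-\Theta)=o(a^{-\nu})\ \ (a\to\infty),\qquad |\zeta|+|\psi|+\frac{|Q|}a=O\big(\sqrt{|\log a|}\big)\ \ (a\to0).\tag{13}$$

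The inner value of $G$ is $G_{in}=0$ for a horizon configuration. For a soliton configuration it is $G_{in}=\kappa^2B$, where $B=\tau Z^{2n}e^{-w}$ is independent of $a$.

Let $\omega_S$ and $\omega_B$ be the infima of $\omega$ over soliton and horizon configurations, respectively. Taking $u=\psi=p=Q=0$ and $a_h\to0$ shows that $\omega_B\le0$.

For every $b$ in the domain of a configuration,

$$\epsilon=(d-1)b^\nu-G(b)+\int_b^\infty a^{\nu-1}\Big[d(1-\Theta)+\frac{\Theta}{d-1}\Big(m^2\psi^2+\frac{Q^2}{2a^2}\Big)\Big].\tag{14}$$

This has a consequence that we use repeatedly.

**Gluing rule.** *If two configurations have the same $u,\psi,p,Q$ on $[b,\infty)$, then $\omega_2-\omega_1=G_1(b)-G_2(b)$.*

In particular, cutting a configuration at $b$ gives a horizon configuration with free energy $\omega+G(b)$. Hence

$$G(b)\ge\omega_B-\omega\qquad\text{for all }b.\tag{15}$$

The scaling $(r,Z,\mu,\kappa,T)\to\lambda(r,Z,\mu,\kappa,T)$ multiplies $\Omega$ by $\lambda^d$. In the estimates up to the end of Section 5.2 we use it to set $\mu+\kappa=1$. The letters $c,C$ denote positive constants depending only on $d,m,q$.

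For horizon configurations set $\Theta=0$ on $(0,a_h)$. Define

$$D=\nu\int_0^\infty a^{\nu-1}(1-\Theta)=\int a^\nu d\Theta,\qquad I=\int\Theta a^{\nu-3}Q^2 .$$

Since $\Theta$ is non-decreasing,

$$D\ge\int\Theta a^{\nu+1}\tilde K,\qquad D\ge a_h^\nu,\qquad 1-\Theta(a)\le Da^{-\nu}.$$

**Lemma 1.** *Every configuration satisfies $c(D+I)\le\omega+C$ and $|\rho|\le C(1+D+I)$. For $b^\nu\ge2D$ it also satisfies*

$$|\rho-Q(b)|\le CDb^{1-\nu},\qquad \epsilon\ge\Theta(b)M(b).\tag{16}$$

*Proof.* Let $F\ge0$ be increasing, with $F\psi^2\to0$ at infinity. Because $\Theta$ is non-decreasing, integration by parts gives $\int_b^\infty\Theta F'\psi^2\le-2\int_b^\infty\Theta F\psi\psi'$. This implies the Hardy inequality

$$\int_b^\infty\Theta F'\psi^2\le4\int_b^\infty\Theta\,\frac{F^2}{F'}\,\psi'^2.\tag{17}$$

With $F=a^\nu$, it bounds the mass term in (14) from below by $-\theta(d-1)\int_b^\infty a^\nu d\Theta$. Integrating the term containing $1-\Theta$ by parts then gives the second inequality in (16). Letting $b$ tend to the inner end instead gives

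$$\epsilon\ge-G_{in}+(1-\theta)(d-1)D+\frac{I}{2(d-1)}.\tag{18}$$

Put $b_0=(2D)^{1/\nu}$, so that $\Theta\ge\frac12$ on $[b_0,\infty)$. For $b\ge b_0$, Cauchy–Schwarz and (17) give

$$|\rho-Q(b)|\le2qb^{1-\nu}\int_b^\infty a^\nu|\psi p|\le CDb^{1-\nu}.$$

Some $b\in[b_0,2b_0]$ has $Q(b)^2\le Cb_0^{2-\nu}I$. Therefore

$$|\rho|\le Cb_0+Cb_0^{1-\nu/2}\sqrt I\le\frac I{4(d-1)}+C(b_0+b_0^{2-\nu}).$$

Likewise $u(b_0)^2\le CDb_0^{-\nu}\le C$. For soliton configurations this gives $G_{in}\le\kappa^2(\tau Z^{2n})(b_0)\le Cb_0^{2-\nu}$. Since $\nu>1$, both $b_0$ and $b_0^{2-\nu}$ grow more slowly than $D$. The lemma now follows from (18). ∎

## 5 Analytical results

### 5.1 Black strings at low temperature

We first show that a horizon can always be moved inwards with a controlled gain.

Fix a point $b$ and write $a=be^{-x}$, $E=Q/a$ and $P=ap$. A new interior with constant $u$ is a path on some interval $0\le x\le x_1$. It starts from given values $(\psi_b,E_b)$, has $\psi_x,P\in L^2$, and obeys

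$$E_x=E-2q\psi P .$$

Placing a horizon at $x_1$, equation (8) gives

$$G(b)=\frac{\Theta(b)b^\nu}{d-1}\,J,\qquad J=\int_0^{x_1}W\exp\Big(-\nu x-\int_0^x(\psi_x^2+P^2)\,dx\Big)dx,\tag{19}$$

where $W=\frac12(E_0^2-E^2)-m^2\psi^2$. Let $W_b$ be the initial value of $W$.

**Lemma 2.** *There is $\gamma=\gamma(d,m,q)>0$ such that, whenever $W_b>0$, some path has $J\ge W_b/\gamma$.*

*Proof.* Suppose $|\psi_b|\ge1$. Keep $\psi$ and $E$ constant on $[0,1]$ by choosing $P=E_b/(2q\psi_b)$. The condition $W_b>0$ gives $|P|\le C$, so $J\ge cW_b$.

It remains to treat the compact set $\{|\psi_b|\le1,\ W_b\ge0\}$. For fixed $x_1,\psi_x,P$, the value of $J$ is continuous in the initial point. Hence $\sup J$ is lower semicontinuous, and it suffices to find a path with $J>0$ from each point of the set.

- If $W_b>0$, any sufficiently short path will do.
- If $W_b=0$ and $\psi_bE_b\ne0$, take $\psi=\psi_b$, $E=E_be^{-x}$ and $P=E/(q\psi_b)$.
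- If $W_b=0$ and $E_b=0$, then $m^2>0$. Take $\psi=\psi_be^{-x}$ and $P=0$.

The remaining point is the extremal throat $\psi_b=0$, $E_b=\pm E_0$. By symmetry take the plus sign. For small $\lambda$ put

$$x=\lambda^2\sigma,\qquad\psi=\lambda\chi(\sigma),\qquad P=\Pi(\sigma)/\lambda,\qquad0\le\sigma\le\sigma_1 .$$

Then $E=E_0+\lambda^2\big(E_0\sigma-2q\int_0^\sigma\chi\Pi\,d\sigma\big)+O(\lambda^4)$, and $J=\lambda^4J_0+O(\lambda^6)$ with

$$J_0=\int_0^{\sigma_1}\Big(-m^2\chi^2-E_0^2\sigma+2qE_0\int_0^\sigma\chi\Pi\,d\sigma\Big)\exp\Big(-\int_0^\sigma(\chi_\sigma^2+\Pi^2)\,d\sigma\Big)d\sigma .$$

Let $v_1^2+v_2^2=2$. Choose $(\chi,\Pi)=(2v_1\sigma,0)$ for $\sigma\le1$ and $(2v_1\sqrt\sigma,\,v_2/\sqrt\sigma)$ for $\sigma>1$. For $\sigma>1$ the exponential equals $e^{-4v_1^2}\sigma^{-2}$, so

$$J_0=e^{-4v_1^2}\big(4qE_0v_1v_2-4m^2v_1^2-E_0^2\big)\log\sigma_1+O(1).$$

The maximum of the bracket over $(v_1,v_2)$ is $4\sqrt{m^4+q^2E_0^2}-4m^2-E_0^2$. This is positive, because the upper bound in (2) is equivalent to

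$$m^4+q^2E_0^2>(m^2+E_0^2/4)^2 .$$

Taking first $\sigma_1$ large and then $\lambda$ small gives $J>0$. ∎

**Proposition 3.** *There are $c,\beta>0$, depending only on $d,m,q$, such that $\omega_S\le\omega_B-c\kappa^\beta$.*

*Proof.* Let $0<\delta\le g\le\frac12$, with $g$ to be fixed below. Take a horizon configuration with $\omega\le\omega_B+\delta$.

*Step 1: preparation.* Cutting at a minimum of $G$ does not increase $\omega$, so we may assume $y\ge0$. Replacing $u$ by zero lowers $\tilde K$ and leaves $W$ unchanged. By comparison for the linear equation (5), this raises $y$ and lowers $\omega$. We may thus also assume $u=0$.

By Lemma 1, $D$, $I$ and $|\rho|$ are bounded by $C$. Using (14), we can fix $R>a_h$, depending only on $d,m,q$, such that $G(R)\ge1$ and $|\psi(R)|\le1$.

*Step 2: the configuration extends to small area.* At any point with $W>0$, insert the interior provided by Lemma 2. By (8) and (19), the new value of $G$ at that point is at least $aG'/\gamma$. The free energy cannot drop by more than $\delta$, so the gluing rule gives

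$$aG'\le\gamma(G+\delta).$$

This also holds where $W\le0$. Integrating,

$$G(a)+\delta\ge(a/R)^\gamma\qquad(a_h\le a\le R).\tag{20}$$

Let $b<R$ be the first point at which $G=g$, and put $\ell=\log(R/b)$. Then $W(b)\ge0$, and (20) gives $e^{-\gamma\ell}\le2g$.

*Step 3: the scalar grows at most logarithmically.* For $a\le b$, Cauchy–Schwarz gives

$$(\psi(a)-\psi_b)^2\le\log\frac ba\,\log\frac{\Theta(b)}{\Theta(a)}.$$

Hence $\Theta\psi^2\le\Theta(b)\big(2\psi_b^2+\log(b/a)\big)$. Write $h=y(b)/b^2$. Integrating (8) from $a_h$ to $b$ yields

$$g=\frac{\Theta(b)b^\nu h}{d-1},\qquad h\le C(1+\psi_b^2).\tag{21}$$

Put $\Theta(b)=e^{-j}$. Cauchy–Schwarz on $[b,R]$ gives $|\psi_b|\le1+\sqrt{\ell j}$. Combining these bounds,

$$e^{-\gamma\ell}\le2g\le Ce^{-j}(1+\ell j)\le Ce^{\ell-j/2}.$$

Thus $j\le C(1+\ell)$, and therefore $|\psi_b|\le C(1+\ell)$.

*Step 4: closing the circle.* Reversing the signs of $\psi$ and $p$ if necessary, assume $\psi_b\ge0$. Replace the region $a<b$ by the following fields on $(0,b]$:

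$$Z=b^{1/(d-1)},\qquad\psi=\psi_b+1-\frac ab,\qquad p=\frac Pb,\qquad P=\frac{Q(b)}{qb(\psi_b+1/3)}.$$

With $Q(0)=0$, the values of $Z$, $\psi$ and $Q$ match at $b$. We have therefore built a soliton configuration.

Since $W(b)\ge0$, we have $|P|\le C$. On the new region it follows that $w\le C$ and $|W|\le C(1+\psi_b^2)$. By (12), the new value $\hat h$ of $y(b)/b^2$ obeys

$$\hat h\ge c\kappa^2b^{-2/(d-1)}-C(1+\psi_b^2).$$

Step 3 now gives

$$\hat h-2h\ge c\kappa^2e^{2\ell/(d-1)}-C(1+\ell)^2 .$$

The right side is non-negative once $\kappa^2e^{\ell/(d-1)}\ge C_1$, for a suitable $C_1(d,m,q)\ge1$. By Step 2 this is guaranteed if we choose

$$g=\tfrac12(\kappa^2/C_1)^{\gamma(d-1)}.$$

The new value of $G(b)$ is then at least $2g$. The gluing rule gives $\omega_S\le\omega_B+\delta-g$, and we let $\delta\to0$. ∎

### 5.2 The solitonic ground state

The strict inequality just proved prevents a minimising sequence from forming a horizon.

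**Proposition 4.** *Every minimising sequence of soliton configurations has a subsequence that converges weakly to a minimiser, and along it $\rho$ converges to the charge density of the limit. Every minimiser is a smooth soliton satisfying all field equations and boundary conditions.*

*Proof.* In this proof constants may also depend on $\kappa$.

*Boundedness.* By (15) and Proposition 3, there is $\delta>0$ such that $G_k\ge\delta$ everywhere for large $k$. In particular $\kappa^2B_k\ge\delta$.

By Lemma 1 we can fix $R$ so that $\Theta_k\ge\frac12$ on $[R,\infty)$. Then $\int_R^\infty a^{\nu+1}\tilde K_k$ and $u_k(R)$ are bounded. So is $e^{w_k(R)}=(\tau_kZ_k^{2n})(R)/B_k$. The integrals (11) are therefore bounded, and a subsequence converges weakly to a soliton configuration.

The functions $\zeta_k,\psi_k$ converge locally uniformly on $(0,\infty)$, and the second bound in (13) holds uniformly in $k$. Hence $Q_k\to Q$ pointwise, and $Z_k^{-2n}aW_k$ converges boundedly on bounded intervals. The first inequality in (16) gives $\rho_k\to\rho$.

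*The limit minimises.* Write $K=|V|^2$ with $V=(\sqrt{n(n+1)}\,\zeta',\psi',p)$. Then $K_k\ge\hat K_k:=K+2V\cdot(V_k-V)$. Since $f_k>0$,

$$f_k'+a\hat K_kf_k\le Z_k^{-2n}aW_k,\qquad f_k(0)=\kappa^2 .$$

By weak convergence, $\int_0^aa\hat K_k\to w(a)$ boundedly on bounded intervals. Integrating the inequality gives $\limsup f_k\le f$. Thus $\liminf M_k(b)\ge M(b)$ for each $b$. The second inequality in (16) then gives, for large $b$,

$$\liminf\epsilon_k\ge M(b)-Cb^{-\nu}|M(b)|.$$

Letting $b\to\infty$ shows that the limit is a minimiser. By (15), every minimiser has $G\ge\omega_B-\omega_S>0$.

*Field equations.* Define $\phi=\mu-\int_a^\infty\tau Q/a$ and $N^2=\tau G$. Equations (5) and (6) hold by construction. Consider smooth variations that vanish for large $a$, but not necessarily at $a=0$. From (12),

$$(\tau Z^{2n}\delta f)'=\tau a(\delta W-2nW\delta\zeta)-aG\,\delta K .$$

Integrating this and using $\delta Q'=2qa(p\,\delta\psi+\psi\,\delta p)$, we find

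$$\delta\omega=\int_0^\infty\big[aG\,\delta K+2nG'\delta\zeta+2m^2\tau a\psi\,\delta\psi-2qa\phi(p\,\delta\psi+\psi\,\delta p)\big].$$

Stationarity gives (7), in the integrated form

$$Gp=q\phi\psi,\qquad(d-1)aG\zeta'=\int_0^a\tau aW,\qquad aG\psi'=\int_0^aa(m^2\tau\psi-q\phi p).\tag{22}$$

*Smoothness.* By (13), each of $\tau$, $\psi$, $W$ and $Q/a$ is $O(a^{-\varepsilon})$ near the tip, for every $\varepsilon>0$. Hence $\phi$ is bounded, and (22) gives $\zeta',\psi'=O(a^{1-\varepsilon})$. All fields are thus continuous at $a=0$.

Put $v=a^2$ and $\langle F\rangle(v)=\int_0^1F(\lambda v)\,d\lambda$. The equations become

$$\zeta_v=\frac{\langle\tau W\rangle}{4(d-1)G},\qquad\psi_v=\frac{\langle m^2\tau\psi-q\phi p\rangle}{4G},\qquad\phi_v=\frac{q\tau\langle\psi p\rangle}2,$$

$$G_v=\frac{\tau W}2,\qquad\tau_v=\Big(\frac K2-2n\zeta_v\Big)\tau .$$

Here $Q^2/a^2=q^2v\langle\psi p\rangle^2$ and $K=4v\big(n(n+1)\zeta_v^2+\psi_v^2\big)+p^2$. Averaging preserves $C^k$, so by induction all fields are smooth in $a^2$ on $[0,\infty)$.

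The $(a,\eta)$ part of the metric is $Z^{-2n}(da^2/f+a^2d\eta^2)$ with $f(0)=\kappa^2$. This is smooth at the tip for the prescribed period of $\eta$. Moreover $N>0$ everywhere.

*Behaviour at infinity.* Equation (14) gives $G=(d-1)a^\nu+O(1)$. Together with (13), this gives $N/r\to1$ and $\dot r/r\to1$. The second equation in (22) reads $(d-1)aGu'=-G(0)$, so $u,\dot u=O(r^{-d})$.

The scalar equation is linear in $\psi$. As a first order system in $\log r$, its coefficients approach their AdS values exponentially fast. By Levinson's theorem it has a basis of solutions asymptotic to $r^{-\Delta}$ and $r^{\Delta-d}$, together with their derivatives. The second is excluded by (13). Hence $\psi$ is unsourced, and the condensate is non-zero unless $\psi\equiv0$. ∎

We call these minimisers *ground states*. We now restore the overall scale.

**Theorem 1.** *Assume (2). There are $c,\beta>0$, depending only on $d,m,q$, with the following property. For every $\mu\ge0$ and $\kappa>0$ there is a smooth soliton whose free energy $\omega_S$ is least among all solitons. Every black string at the same $\mu$ with temperature*

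$$0\le T\le T_0:=c\,(\mu+\kappa)\Big(\frac\kappa{\mu+\kappa}\Big)^{\beta}$$

*has $\Omega\ge\omega_S+(\mu+\kappa)^{d-1}T_0$.*

*Proof.* Set $\mu+\kappa=1$. Every soliton is a soliton configuration, so the first claim is Proposition 4.

Cut a black string at a point $b$ and let $b$ approach its inner end. Since $G(b)\to0$, we obtain $\omega\ge\omega_B$. Lemma 1, together with $a_h^\nu\le D$ and $\omega_B\le0$, gives $s\le C(1+\omega-\omega_B)$. For $CT\le1$ it follows that

$$\Omega=\omega-Ts\ge\omega_B-CT\ge\omega_S+c_1\kappa^\beta-CT,$$

where $c_1\le1$ is the constant of Proposition 3. Take $T_0=c_1\kappa^\beta/(C+1)$. ∎

### 5.3 Insulator/Superfluid phase transitions

**Theorem 2.** *Assume (2) and fix $\kappa$. There is a threshold $\mu_*$, with $0<\mu_*\le\mu_{cr}$ and $\mu_*<\mu_{RN}$, such that:*

1. *For $0\le\mu<\mu_*$ the only ground state is the AdS soliton. For $\mu>\mu_*$ every ground state has scalar hair and $\rho>0$.*
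2. *If $\mu_*<\mu_{cr}$, and in particular if $\mu_{RN}\le\mu_{cr}$, the transition is first order. That is, there is $\rho_*>0$ such that $\rho\ge\rho_*$ for all $\mu>\mu_*$.*
3. *$\mu_*$ is a non-increasing function of $q$.*

*Proof.* *Removing the matter.* Compare a soliton configuration $(\zeta,\psi,p)$ with $(\zeta,0,0)$, whose quantities we mark by a subscript 0. Put $\Theta_m=\exp\big(-\int_a^\infty a(\psi'^2+p^2)\big)$. Then

$$\Theta=\Theta_0\Theta_m,\qquad B=B_0\Theta_m(0),\qquad G_0'=d\,\Theta_0a^{\nu-1}.$$

Subtracting the two versions of (14) at $b=0$ and integrating by parts gives

$$\epsilon-\epsilon_0=\int_0^\infty\Theta_m\Big[aG_0(\psi'^2+p^2)+\frac{G_0'}{d(d-1)}\Big(m^2\psi^2+\frac{Q^2}{2a^2}\Big)\Big].\tag{23}$$

Apply (17) with weight $\Theta_m$ and $F=G_0-G_0(0)$. Monotonicity of $\Theta_0$ gives $F\le aF'/\nu$, so $F^2/F'\le aG_0/\nu$. Hence

$$\epsilon-\epsilon_0\ge(1-\theta)\int_0^\infty G_0\Theta_m'\ge(1-\theta)\,G_0(0)\big(1-\Theta_m(0)\big).\tag{24}$$

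At $\mu=0$ a ground state therefore has no matter. By Section 3.2 it is the AdS soliton. It follows that every soliton configuration satisfies $\epsilon\ge\epsilon_0\ge\omega_C$.

*Part 1.* The function $\omega_S(\mu)$ is a finite infimum of affine functions, and it is even in $\mu$. It is thus concave, continuous, and non-increasing for $\mu\ge0$. Concavity also shows that the charge density of ground states is non-negative and non-decreasing in $\mu$. Define

$$\mu_*=\sup\{\mu:\omega_S(\mu)=\omega_C\}.$$

For $\mu<\mu_*$ a ground state has $\rho=0$, since otherwise it would lie below $\omega_C$ at a slightly larger $\mu$. It then has $\epsilon=\omega_C$, so it is a ground state at $\mu=0$ and equals the AdS soliton. For $\mu>\mu_*$ we have $\mu\rho=\epsilon-\omega_S>0$, and (5) forces $\psi\not\equiv0$.

*Upper bounds.* Theorem 1 gives $\omega_S(\mu_{RN})<\omega_{RN}=\omega_C$. Hence $\mu_*<\mu_{RN}$.

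Mark the quantities of the AdS soliton by a subscript $C$. The function $G_C$ is comparable to $(1+a)^\nu$. Define

$$\|(\psi,p)\|^2=\int_0^\infty aG_C(\psi'^2+p^2),\qquad\mathcal Q_\mu=\|(\psi,p)\|^2+\int_0^\infty\Big[\frac{m^2G_C'\psi^2}{d(d-1)}-2q\mu a\psi p\Big].$$

Inequality (17) and the bound $a/G_C\le\text{const}\cdot a^{\nu-1}$ give

$$\mathcal Q_0\ge(1-\theta)\|(\psi,p)\|^2,\qquad\int_0^\infty\big[a^{\nu-1}\psi^2+a|\psi|(|\psi'|+|p|)\big]\le\text{const}\cdot\|(\psi,p)\|^2.\tag{25}$$

Minimising over $p$ and comparing with (9) shows that $\mathcal Q_\mu\ge0$ exactly when $\mu\le\mu_{cr}$. By (25), $\mu_{cr}>0$. Since $\mathcal Q_\mu$ is affine in $\mu$, it is coercive for $0\le\mu<\mu_{cr}$.

By (23), the configuration $(\zeta_C,\lambda\psi,\lambda p)$ has $\omega=\omega_C+\lambda^2\mathcal Q_\mu+O(\lambda^4)$. Hence $\mu_*\le\mu_{cr}$.

*Part 2.* Suppose $\mu_*<\mu_{cr}$ and the claim fails. Then there are ground states at $\mu_k\downarrow\mu_*$ with $\rho_k\to0$. They have $\epsilon_k\to\omega_C$, and hence $\epsilon_{0,k}\to\omega_C$. By Proposition 4 at $\mu=0$, a subsequence of $\zeta_k$ converges weakly to $\zeta_C$.

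Weak lower semicontinuity gives $\limsup B_{0,k}\le B_C$ and $\limsup\Theta_{0,k}\le\Theta_C$ pointwise. On the other hand,

$$\epsilon_{0,k}=-\kappa^2B_{0,k}+d\int_0^\infty a^{\nu-1}(1-\Theta_{0,k})$$

converges to its value on the AdS soliton. By Fatou's lemma the two terms converge separately, and the non-negative integrand then converges in $L^1$. Thus $G_{0,k}/G_C\to1$ uniformly. By (24), also $\Theta_{m,k}\to1$ uniformly.

Let $H_k=\int_0^a(G_{0,k}'-G_C')$. It tends to zero uniformly and obeys $|H_k|\le(d-1)a^\nu$. Since $\nu>1$, we get $\sup|H_k|/a\to0$. By (25),

$$\int(G_{0,k}'-G_C')\psi_k^2=-2\int H_k\psi_k\psi_k'=o(1)\,\|(\psi_k,p_k)\|^2 .$$

Insert these estimates into (23) and drop the non-negative term containing $Q^2$. The result is

$$0>\omega_S(\mu_k)-\omega_C\ge\epsilon_k-\epsilon_{0,k}-\mu_k\rho_k\ge\mathcal Q_{\mu_*}(\psi_k,p_k)-o(1)\,\|(\psi_k,p_k)\|^2 .$$

This contradicts the coercivity of $\mathcal Q_{\mu_*}$.

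*Positivity of $\mu_*$.* Ground states at $\mu_k\downarrow0$ form a minimising sequence for $\mu=0$. By Proposition 4, $\rho_k\to0$ along a subsequence. If $\mu_*$ were zero, this would contradict Part 2.

*Part 3.* Given a ground state at charge $q$ and a larger charge $\tilde q$, replace $p$ by $(q/\tilde q)p$. This keeps $Q$ and $W$ fixed and does not increase $K$. Since $y>0$, comparison in (5) shows that $\omega$ does not increase. So $\omega_S$, and with it $\mu_*$, is non-increasing in $q$. ∎

### 5.4 Phase diagrams

Theorems 1 and 2 determine the dominant phase throughout the region $0\le T\le T_0(\mu)$. It is the soliton insulator for $\mu<\mu_*$ and the soliton superfluid for $\mu>\mu_*$. We now state this in the conventions of [10].

**Corollary.** *Let $d=3$, $m^2=-2$ and $\kappa=1$, and put $\hat\mu_*=q\mu_*$.*

1. *For every $\alpha>0$ and every $\hat\mu>\hat\mu_*$, the hairy soliton dominates at all sufficiently low temperatures. The threshold satisfies*
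$$\hat\mu_*<\tfrac23\,4^{-1/3}\sqrt{6/\alpha}<1.03\,\alpha^{-1/2}.$$
2. *$\sqrt\alpha\,\hat\mu_*$ is non-decreasing in $\alpha$ and has a finite positive limit as $\alpha\to\infty$.*
3. *For $\alpha\ge0.9$ the insulator/superfluid transition is first order and lies strictly below the linear instability.*

*Proof.* The first two claims follow from the theorems and (10), with $r_0=2/3$ and $q^2=1/(2\alpha)$.

For the third, put $z=r_0/Z$ and $\psi=z\chi$ in (9). Then $q^2\mu_{cr}^2/r_0^2$ is the infimum of the Rayleigh quotient of

$$\mathcal L\chi=-\partial_z\big((1-z^3)\partial_z\chi\big)+z\chi$$

on $(0,1)$, over functions vanishing near $z=0$. The function $\chi_0=z-z^2/4$ is positive on $(0,1]$ and satisfies

$$12\big(\mathcal L\chi_0-\tfrac83\chi_0\big)=6-32z+56z^2-27z^3=\frac{(5z-2)^2(172-135z)+62-20z}{125}>0 .$$

Writing $\chi=\chi_0F$, the numerator of the quotient becomes

$$\int_0^1\Big[(1-z^3)\chi_0^2(\partial_zF)^2+\frac{\mathcal L\chi_0}{\chi_0}\chi^2\Big]dz\ge\frac83\int_0^1\chi^2dz .$$

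Hence $q^2\mu_{cr}^2\ge\frac83r_0^2$. For $\alpha\ge0.9$,

$$q^2\mu_{RN}^2=\frac{6r_0^2}{4^{2/3}\alpha}<\frac{12r_0^2}{5\alpha}\le\frac83r_0^2 .$$

Part 2 of Theorem 2 therefore applies. ∎

The diagram for $\alpha=0.8$ in [10] thus lacks a soliton superfluid region along the zero temperature axis. Also, although the linear threshold $q\mu_{cr}$ is independent of $\alpha$, as observed there, the location of the actual transition is not.

In the model of [9], with $r_0=1$, equation (10) gives $\mu_{RN}=2^{1/2}3^{1/4}\approx1.86$. The singular black hole was expected to dominate at $T=0$ for $1.86<\mu<\mu_{cr}$. Theorems 1 and 2 show that a smooth hairy soliton exists and has lower free energy throughout this interval.

## 6 Conclusions

Under condition (2), a smooth soliton dominates at low temperature for every chemical potential and every size of the circle. The instability of the extremal throat forces black strings of nearly minimal free energy to extend to small area, while the scalar grows only logarithmically. The circle can then be closed off, and the remaining charge transferred to the scalar, with a net gain in free energy. Strong backreaction therefore does not remove the soliton superfluid. It makes the transition from the insulator first order.

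As in [9,10], the comparison is among homogeneous solutions, here the static ones of the form (3). We have not treated rotation or non-zero superfluid velocity. We have also not optimised the constants in $T_0$, and they are not uniform as $q\to0$. The superfluid region may consequently be very thin, which could explain why it was missed numerically. This would be consistent with the transition temperature of about $10^{-3}$ reported at $q=1$ in [9].

## References

[1] J. M. Maldacena, Adv. Theor. Math. Phys. **2** (1998) 231, hep-th/9711200.

[2] S. S. Gubser, Phys. Rev. D **78** (2008) 065034, arXiv:0801.2977.

[3] S. A. Hartnoll, C. P. Herzog and G. T. Horowitz, JHEP **12** (2008) 015, arXiv:0810.1563.

[4] E. Witten, Adv. Theor. Math. Phys. **2** (1998) 505, hep-th/9803131.

[5] G. T. Horowitz and R. C. Myers, Phys. Rev. D **59** (1998) 026005, hep-th/9808079.

[6] T. Nishioka, S. Ryu and T. Takayanagi, JHEP **03** (2010) 131, arXiv:0911.0962.

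[7] S. Surya, K. Schleich and D. M. Witt, Phys. Rev. Lett. **86** (2001) 5231, hep-th/0101134; N. Banerjee and S. Dutta, JHEP **07** (2007) 047, arXiv:0705.2682.

[8] A. Anabalón, P. Concha, J. Oliva, C. Quijada and E. Rodríguez, *Phase transitions for charged planar solitons in AdS*, arXiv:2205.01609.

[9] G. T. Horowitz and B. Way, *Complete phase diagrams for a holographic superconductor/insulator system*, JHEP **11** (2010) 011, arXiv:1007.3714.

[10] Y. Brihaye and B. Hartmann, *Holographic superfluid/fluid/insulator phase transitions in 2+1 dimensions*, arXiv:1101.5708.

[11] Y. Peng, Q. Pan and B. Wang, *Various types of phase transitions in the AdS soliton background*, arXiv:1104.2478.

[12] Y. Peng, X.-M. Kuang, Y. Liu and B. Wang, *Phase transition in the holographic model of superfluidity with backreactions*, arXiv:1204.2853.

[13] G. T. Horowitz and M. M. Roberts, *Zero temperature limit of holographic superconductors*, arXiv:0908.3677.

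[14] D. Sudarsky and R. M. Wald, Phys. Rev. D **46** (1992) 1453.

[15] T. Hertog, G. T. Horowitz and K. Maeda, *Negative energy in string theory and cosmic censorship violation*, hep-th/0310054.

[16] E. Witten, Nucl. Phys. B **195** (1982) 481; D. Brill and G. T. Horowitz, Phys. Lett. B **262** (1991) 437.
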